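\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}
\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}\def\cV{\mathcal{V}}\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}\def\cO{\mathcal{O}}
\def\fg{\mathfrak{g}}\def\fn{\mathfrak{n}}\def\fu{\mathfrak{u}}
\def\hM{\widehat M}\def\Ad{\operatorname{Ad}}\def\ad{\operatorname{ad}}
\def\Ker{\operatorname{Ker}}\def\Ric{\mathrm{Ric}}

\begin{document}

\title[The exceptional case for compact ECS manifolds]{The exceptional case in
the fibration theorem\\ for compact rank-one ECS manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

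\begin{abstract}
Derdzinski and Terek showed that, up to a double covering, a compact rank-one
ECS manifold is fibred over the circle by the leaves of its null
codimension-one foliation, unless it is locally homogeneous. We reduce this
exception to finitely many local isometry types in each dimension, and remove
it for metrics of index at most two. The Ricci tensor of a locally homogeneous
rank-one ECS metric is governed by one number $k$, and we prove that compactness
forces $k$ to be rational and greater than $1$. This is optimal: every such $k$
occurs on a compact manifold all of whose leaves are dense. For virtually
polycyclic fundamental groups we determine all the pairs formed by $k$ and the
holonomy group of the Olszak distribution.
\end{abstract}

\maketitle

\section*{Introduction}

An \emph{ECS manifold} is a pseudo-Riemannian manifold $(M,g)$ of dimension
$n\ge4$ which has a nonzero parallel Weyl tensor and is not locally symmetric.
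It carries a null parallel distribution $\cD$, found by Olszak \cite{olszak},
whose fibre dimension, $1$ or $2$, is called the \emph{rank} of $(M,g)$. The
first ECS metrics are due to Roter \cite{roter}, and the local classification to
Derdzinski and Roter \cite{dr09}.

Extending a Lorentzian result of \cite{dr08}, Derdzinski and Terek proved the
following \cite[Theorem A]{dt-tc}.
\begin{itemize}
\item[$(*)$] \emph{Let $(M,g)$ be a compact rank-one ECS manifold with
$\cD^\perp$ transversally orientable. If $g$ is not locally homogeneous, or if
$\cD^\perp$ has a compact leaf, then the leaves of $\cD^\perp$ are the fibres of
a bundle projection $M\to S^1$.}
\end{itemize}
They later excluded local homogeneity when the Weyl tensor is generic
\cite[Theorem E]{dt-ms}. The remaining locally homogeneous case is listed as an
open question in \cite[Sect.~1, (v)]{terek}, and the same exception appears in
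the recent rank-two analog of $(*)$ in \cite{dt-rr}. The compact locally
homogeneous examples of \cite{dt-cl} turned out to have rank two \cite{dt-cm}.

A compact locally homogeneous rank-one ECS manifold is locally isometric to a
\emph{model} $X=(0,\infty)\times\R\times V$, with the metric given at $(t,s,v)$
by
\begin{equation}\label{met}
[f(t)\langle v,v\rangle+\langle Av,v\rangle]\,dt^2+dt\,ds+\langle dv,dv\rangle,
\qquad f(t)=\frac{k^2-1}{4t^2}.
\end{equation}
See Section~\ref{hm}. Here $V$ is a pseudo-Euclidean space of dimension $n-2$,
and $A$ is a nilpotent self-adjoint endomorphism of rank at least $2$,
representing the Weyl tensor. The \emph{exponent} $k\ne1$ lies in
$[0,\infty)\cup i(0,\infty)$ and is determined by the Ricci tensor. Locally, all
such $A$ and $k$ occur. Each Jordan block of $A$ has a sign (Section~\ref{pr}),
and we call $A$ \emph{definite} if blocks of equal size have equal signs. The
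generic case of \cite{dt-ms} is that of a single block. By the \emph{index} of a
metric we mean the maximum dimension of its null subspaces.

Our main result strengthens $(*)$. It assumes nothing about completeness or the
fundamental group.

\begin{mainthm}\label{A}
Let $(M,g)$ be a compact rank-one ECS manifold of dimension $n$ with
$\cD^\perp$ transversally orientable. The leaves of $\cD^\perp$ are the fibres
of a bundle projection $M\to S^1$, except possibly when $g$ is locally
homogeneous and both of the following conditions hold.
\begin{enumerate}
\item[(i)] $k=(n+4j)/l$ for integers $1\le l\le n-2$ and
$0\le j\le(n-2)(n-3)/2$. In particular, $k$ is rational and $k>1$.
\item[(ii)] $A$ is not definite. In particular, $g$ has index at least $3$.
\end{enumerate}
\end{mainthm}

We prove in fact that \emph{every} compact locally homogeneous rank-one ECS
manifold satisfies (i). Thus, of the continuum of local homogeneous types in a
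given dimension, only finitely many occur on compact manifolds.

The next theorem shows that no rational $k>1$ can be removed from the list of
exceptions. An \emph{algebraic unit} is an algebraic integer whose reciprocal is
also one.

\begin{mainthm}\label{B}
Let $k>1$ be rational, let $Q\subseteq(0,\infty)$ be a nontrivial finitely
generated group of algebraic units, and let $A^\circ$ be a nilpotent
self-adjoint endomorphism, of rank at least $2$, of a pseudo-Euclidean space
$V^\circ$. Then some compact locally homogeneous rank-one ECS manifold with
polycyclic fundamental group has the exponent $k$, has $A=A^\circ\oplus0$, and
has $Q$ as the holonomy group of $\cD$. If $Q$ is not cyclic, all leaves of
$\cD^\perp$ are dense.
\end{mainthm}

Consequently, \emph{the exponents for which the compact-leaf hypothesis in $(*)$
is needed are precisely the rational numbers greater than $1$}. The condition on
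$Q$ is also necessary, in the following sense.

\begin{mainthm}\label{C}
A pair $(k,Q)$ consists of the exponent and the holonomy group of $\cD$ for some
compact locally homogeneous rank-one ECS manifold with virtually polycyclic
fundamental group if and only if $k\in\Q\cap(1,\infty)$ and $Q$ is a nontrivial
finitely generated group of positive algebraic units.
\end{mainthm}

The three theorems are proved in Section~\ref{pt}. In Section~\ref{fc} we show
that exceptions occur in all sufficiently large dimensions, and state what
remains open.

\section{Outline of the arguments}\label{ou}

In the locally homogeneous case the leaves of $\cD^\perp$ fibre $M$ over the
circle when the holonomy group $Q$ of $\cD$ is cyclic, and are dense otherwise
(Section~\ref{hm}).

To obtain (i), we deform the developing map along null geodesics, multiplying
$t$ by a parameter $\tau$. The total volume stays constant. On the other hand,
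it is a combination of powers of $\tau$, with logarithmic factors, whose
exponents depend on $k$. One of these exponents must therefore vanish. A second
deformation yields the restriction on $Q$ in Theorem~\ref{C}. The use of the
volume class as an obstruction is a known idea; see Goldman and Hirsch
\cite{gh}, Benoist and Labourie \cite{bl}, and Morita \cite{morita}.

If $A$ is definite, the developing map is bijective, for reasons similar to
those behind Fried's theorem on distal affine manifolds \cite{fried}. Were $Q$
dense, an integrality argument would then confine $\pi_1M$ to a Lie group too
small to contain the fundamental group of a closed aspherical $n$-manifold.

For Theorem~\ref{B} we modify the lattice constructions of
\cite{dr10,dt-cl,terek}, replacing their infinite cyclic group by a group of
affine maps of a number field, as used by Oeljeklaus and Toma \cite{ot}. The
metric distinguishes one real embedding of the field, while an invariant lattice
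requires symmetry among all embeddings. Identity \eqref{key} reconciles the two
requirements.

\section{Preliminaries}\label{pr}

Manifolds are connected, and mappings are smooth.

Let $A$ be a nilpotent self-adjoint endomorphism of a pseudo-Euclidean space
$V$. Then $V$ is an orthogonal sum of \emph{blocks}, each with a basis
$e,Ae,\dots,A^{p-1}e$ such that $A^pe=0$ and
$\langle A^ie,A^je\rangle=\varepsilon\delta_{i+j,p-1}$. The list of their sizes
$p$ and signs $\varepsilon=\pm1$ is unique \cite[Chapters 5--6]{glr}. Setting
$PA^ie=(2i+1-p)A^ie$ we get a skew-adjoint $P$ with
\[
q^PAq^{-P}=q^2A\quad\text{for all }q>0 .
\]
Let $V_j=\Ker(P-j)$ and $V^j=\bigoplus_{i\ge j}V_i$. Denote by $S_0$ the group
of linear isometries commuting with $A$, and by $K$ the subgroup of those which
also commute with $P$.

\begin{lemma}\label{levi}
The group $S_0$ preserves each $V^j$, and $S_0=K\ltimes N_0$ for the unipotent
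group $N_0$ of its elements acting trivially on all $V^j/V^{j+1}$. If $A$ is
definite, $K$ is compact.
\end{lemma}

\begin{proof}
If a basis vector $A^ie'$ of a block of size $p'$ lies in $\Ker A^p$, then
$i\ge p'-p$, and its $P$-eigenvalue is at least $i+1-p$. Hence
$\Ker A^p\subseteq V^{1-p}$, and $U_p=V_{1-p}\cap\Ker A^p$ is spanned by the
generators $e$ of the blocks of size $p$. For such $e$ and $C\in S_0$ we get
$CA^ie=A^iCe\in V^{2i+1-p}$, so that $C$ preserves each $V^j$. Now
$C\mapsto\lim_{q\to0}q^PCq^{-P}$ is a homomorphic retraction $S_0\to K$ with
the kernel $N_0$. An element of $K$ is determined by its restrictions to the
spaces $U_p$. These preserve the forms $\langle A^{p-1}\cdot,\cdot\rangle$,
which are definite if $A$ is.
\end{proof}

\begin{remark}\label{facts}
Section~\ref{dw} uses three classical facts.
\begin{enumerate}
\item[(a)] A Riemannian submersion with a complete total space is a surjective
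bundle projection \cite{hermann}.
\item[(b)] If $\Gamma$ is a discrete subgroup of a Lie group $G$, and $R$ a
closed connected solvable normal subgroup, then the closure of the image of
$\Gamma$ in $G/R$ has a solvable identity component. This is Auslander's theorem
\cite[Theorem 8.24]{rag}.
\item[(c)] If $\Sigma$ is a discrete subgroup of a simply connected nilpotent
Lie group, the $\Z$-span of $\log\Sigma$ is a lattice in its $\R$-span
\cite[Chapter II]{rag}.
\end{enumerate}
\end{remark}

\section{The homogeneous models}\label{hm}

Let $m=n-2$. For nilpotent $A\ne0$ and $k\ne1$, formula \eqref{met} defines an
ECS metric. It has rank one exactly when $\operatorname{rank}A\ge2$, and then
$\cD$ is spanned by the parallel field $\partial_s$, while $\cD^\perp=\Ker dt$.
See \cite{roter,dt-cm} or \cite[Sect.~3]{terek}. Every compact locally
homogeneous rank-one ECS manifold is locally isometric to such a model, by the
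theorem on local homogeneity in \cite{dt-tc} (Theorem 7.3 of the journal
version) and its proof. With $\theta=dt/t$ one has
\[
\Ric=(2-n)(k^2-1)\,\theta\otimes\theta/4,\qquad
\nabla\Ric=-2\theta\otimes\Ric,
\]
so that $\theta$ and $k$ are local invariants. The Weyl tensor is a nonzero
constant multiple of the Kulkarni--Nomizu product of $dt^2$ and
$\langle A\,dv,dv\rangle$.

We recall the isometries of $X$ from \cite[Sect.~3]{terek}. Let $\cE$ be the
$2m$-dimensional space of solutions $u:(0,\infty)\to V$ of $\ddot u=fu+Au$, with
the symplectic form
$\Omega(u,w)=\langle\dot u,w\rangle-\langle u,\dot w\rangle$. The group
\[
S=\{(q,C)\in(0,\infty)\times\mathrm O(V):CAC^{-1}=q^2A\}
=\{(q,q^PC):q>0,\ C\in S_0\}
\]
acts on $\cE$ by $(\sigma u)(t)=Cu(t/q)$, where $\sigma=(q,C)$, and
$\sigma^*\Omega=q^{-1}\Omega$. The set $G=S\times\R\times\cE$ is a Lie group
acting on $X$ effectively by isometries, with
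\begin{align*}
(\sigma,r,w)(\sigma',r',w')
&=(\sigma\sigma',\ r+r'/q-\Omega(w,\sigma w'),\ w+\sigma w'),\\
(\sigma,r,w)(t,s,v)
&=(qt,\ s/q+r-\langle\dot w(qt),2Cv+w(qt)\rangle,\ Cv+w(qt)).
\end{align*}
This action is transitive. The Heisenberg group $H=\R\times\cE$ is normal in
$G$, and conjugation by $(\sigma,r,w)$ acts on it by
\begin{equation}\label{cnj}
(z,u)\mapsto(z/q-2\Omega(w,\sigma u),\ \sigma u).
\end{equation}

\begin{lemma}\label{ext}
Every isometry $\phi$ between connected open subsets of $X$ is the restriction
of a unique element of $G$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ fixes $o=(1,0,0)$. As $\phi$ preserves $\theta$, its
differential at $o$ fixes $dt$ and $\partial_s$. It thus induces an isometry $C$
of $\partial_s^\perp/\R\partial_s=V$, and $C\in S_0$ by invariance of the Weyl
tensor. Composing with $(1,C)^{-1}$, we may assume that $C=\mathrm{Id}$. A
linear isometry of $T_oX$ with these properties is determined by the
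$V$-component $v$ of the image of $\partial_t$. The element $(0,w)\in H$ with
$w(1)=0$ and $\dot w(1)=v$ therefore has the same $1$-jet at $o$ as $\phi$, and
isometries are determined by their $1$-jets.
\end{proof}

\emph{Until the end of Section~\ref{dw}, $M$ is a compact manifold locally
isometric to $X$}, with the universal covering $\hM$ and $\Gamma=\pi_1M$.
Lemma~\ref{ext} provides a homomorphism $\Gamma\to G$ and an equivariant local
isometry $\delta:\hM\to X$, the developing map. We write $t$ for $t\circ\delta$,
so that $t\circ\gamma=q(\gamma)t$ for $\gamma\in\Gamma$. Since $\nabla t$ is
parallel, the finitely generated group $Q=q(\Gamma)$ is the holonomy group of
$\cD$. The next lemma is essentially contained in \cite{dt-tc,dt-ro}.

\begin{lemma}\label{dich}
The group $Q$ is nontrivial. If it is cyclic, the leaves of $\Ker\theta$ are the
fibres of a bundle projection $M\to S^1$. Otherwise they are all dense.
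\end{lemma}

\begin{proof}
If $Q$ were trivial, $t$ would descend to a function on $M$ without critical
points. Lift to $\hM$ a vector field on $M$ on which $\theta$ equals $1$. Its
flow identifies $\hM$ with $(0,\infty)\times t^{-1}(1)$, and so the levels of
$t$ are connected. The preimage in $\hM$ of a leaf in $M$ thus has the form
$t^{-1}(t_0Q)$. It is dense if $Q$ is not cyclic. If $Q$ is cyclic, the leaves
are the fibres of the proper submersion $M\to(0,\infty)/Q$ induced by $t$.
\end{proof}

\section{A volume identity}\label{vi}

The conclusions of the two theorems in this section are not affected by finite
coverings. We may thus assume that $\Gamma$ preserves the volume form
$\mu=dt\wedge ds\wedge dv^1\wedge\dots\wedge dv^m$ of $X$. The linear
coordinates $v^i$ are chosen so that $(Av)^i$ depends only on
$v^1,\dots,v^{i-1}$.

The group $G$ acts on $G/S=H$ by the \emph{affine} transformations
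\begin{equation}\label{aff}
(\sigma,r,w)\cdot(z,u)=(r+z/q-\Omega(w,\sigma u),\ w+\sigma u),
\end{equation}
which pull the $1$-form $\alpha=dz+\Omega(u,du)$ back to $q^{-1}\alpha$. Define
$\Phi:(0,\infty)\times H\to X$, as in \cite{dt-ro}, by
\[
\Phi(t,z,u)=(z,u)(t,0,0)=(t,\ z-\langle\dot u(t),u(t)\rangle,\ u(t)).
\]
This is a bundle projection with contractible fibres, equivariant when $G$ acts
on $(0,\infty)$ by $t\mapsto qt$. Its pullback under $\delta$ descends to a
bundle over $M$, which has a section. In other words,
$\delta=\Phi(t,\psi_0)$ for some equivariant $\psi_0:\hM\to H$.

Given any equivariant $\psi=(z,u):\hM\to H$ and any $\tau>0$, let $\omega_\tau$
be the $V$-valued $1$-form on $\hM$ obtained by evaluating the $\cE$-valued form
$du$ at the time $\tau t$. Explicitly, if $u=\sum\phi^\nu u_\nu$ in a basis
$u_\nu$ of $\cE$, then $\omega_\tau=\sum u_\nu(\tau t)\,d\phi^\nu$.

\begin{lemma}\label{vol}
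For all such $\psi$ and $\tau$ the integrand below descends to $M$, and
\begin{equation}\label{int}
\int_M\tau\,dt\wedge\psi^*\alpha\wedge\omega^1_\tau\wedge\dots\wedge
\omega^m_\tau=\int_M\delta^*\mu\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
The map $\Phi(\tau t,\psi):\hM\to X$ is equivariant. Modulo $dt$, it pulls $dv$
back to $\omega_\tau$, and $ds$ to
$\psi^*\alpha-2\langle\dot u(\tau t),\omega_\tau\rangle$. The integrand is
therefore the pullback of $\mu$. As \eqref{aff} is affine, the segment joining
$(\tau,\psi)$ to $(1,\psi_0)$ yields an equivariant homotopy from
$\Phi(\tau t,\psi)$ to $\delta$. The pullback of $\mu$ under the homotopy
descends to a closed form on $[0,1]\times M$, and Stokes's theorem gives
\eqref{int}.
\end{proof}

\begin{theorem}\label{rat}
The exponent $k$ satisfies condition {\rm(i)} of Theorem~{\rm\ref{A}}.
\end{theorem}

\begin{proof}
The Euler equation $\ddot y=fy$ has the indicial roots $(1\pm k)/2$. If $h$ is
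$t^c$ times a polynomial in $\log t$, then $\ddot y=fy+h$ has a solution equal
to $t^{c+2}$ times such a polynomial. By induction on $i$, the component $u^i$
of any $u\in\cE$ is thus a combination of the powers $t^{(1\pm k)/2+2j}$ with
$0\le j<i$, the coefficients being complex polynomials in $\log t$ of bounded
degree. Hence the integrand in \eqref{int}, as a function of $\tau$, lies at
every point in the span of the finitely many functions
\[
\tau^{(n+4j-lk)/2}(\log\tau)^\nu,\qquad
|l|\le m,\quad0\le j\le m(m-1)/2,\quad0\le\nu\le\nu_0 ,
\]
where $l,j,\nu$ are integers and $\nu_0$ is fixed. The same is then true of the
integral, which is a nonzero constant. The functions $\tau^c(\log\tau)^\nu$ with
distinct $(c,\nu)$ are linearly independent, and so $lk=n+4j$ for some such
$l,j$. Thus $k$ is real and nonzero, so that $k>0$ and $l\ge1$.
\end{proof}

\begin{theorem}\label{unit}
If $\Gamma$ is virtually polycyclic, $Q$ consists of algebraic units.
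\end{theorem}

\begin{proof}
Extend \eqref{aff} to a linear action on $\R\oplus H$, identifying $H$ with
$\{1\}\times H$. Passing to a subgroup of finite index, we may assume that
$\Gamma$ is polycyclic and, by the Lie--Kolchin theorem, that its action on
$\R\oplus H$ is triangularizable over $\C$.

Call a character $\chi:\Gamma\to\C\smallsetminus\{0\}$ \emph{integral} if its
values are algebraic units. For nonintegral $\chi$, every affine action of
$\Gamma$ on $\C$ with the linear part $\chi$ has a fixed point. In fact, the
translations in its image form a finitely generated group invariant under
$\chi(\Gamma)$, which must be trivial. The image is thus Abelian, and fixes the
unique fixed point of any $\gamma$ with $\chi(\gamma)\ne1$.

It follows that all extensions between an integral character and a nonintegral
one split. Hence $(\R\oplus H)\otimes\C$ is the direct sum of two submodules,
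the first with integral and the second with nonintegral composition factors.
Being unique, both are defined over $\R$, and the second lies in
$(\{0\}\times H)\otimes\C$. The projection onto the first one restricts to an
equivariant map of $H$ onto an invariant affine subspace $H'$. We may therefore
choose $\psi$ in Lemma~\ref{vol} with values in $H'$.

Suppose that the character $q$ is not integral. A form on $H'$ with constant
coefficients which every $\gamma$ pulls back to $q(\gamma)^{-1}$ times itself
must then vanish. This applies to $d\alpha$, and so $\Omega$ is zero on the
directions of $H'$. Then $\alpha$ has constant coefficients on $H'$, and
vanishes there as well. Thus $\psi^*\alpha=0$, contrary to \eqref{int}.
\end{proof}

\section{Definite Weyl tensors}\label{dw}

\begin{lemma}\label{cpl}
If $A$ is definite, $\delta:\hM\to X$ is a diffeomorphism.
\end{lemma}

\begin{proof}
By Lemma~\ref{levi}, $G$ acts on the tower of projections
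\[
X\to(0,\infty)\times V\to\dots\to(0,\infty)\times V/V^{j+1}\to
(0,\infty)\times V/V^j\to\dots\to(0,\infty)\to\{\mathrm{pt}\},
\]
which we write as $X=X_0\to X_1\to\dots\to X_\ell$. Give the fibres of the
successive projections the metrics $t^2ds^2$, $t^{-2j}|dv|_j^2$ and $dt^2/t^2$,
where $|\ |_j$ is a $K$-invariant Euclidean norm on $V^j/V^{j+1}$. These metrics
are $G$-invariant and turn all the fibres into Euclidean spaces. The vertical
distributions $\cV_i$ of $X\to X_i$, with the resulting fibre metrics in
$\cV_i/\cV_{i-1}$, thus pass to $M$. Choose a Riemannian metric on $M$ inducing
these fibre metrics, and lift it to $\hM$.

We show by induction on $i$ that $\delta$ maps each leaf $L$ of $\cV_i$ in $\hM$
bijectively onto a fibre of $X\to X_i$. This is trivial for $i=0$. For $i\ge1$,
the composite $L\to X\to X_{i-1}$ is a Riemannian submersion from the complete
manifold $L$ into a fibre of $X_{i-1}\to X_i$. By Remark~\ref{facts}(a) it is a
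bundle projection onto that Euclidean space. Its fibres are therefore connected,
and so they are leaves of $\cV_{i-1}$, to which the inductive hypothesis
applies. The case $i=\ell$ is our assertion.
\end{proof}

\begin{theorem}\label{def}
If $A$ is definite, $Q$ is cyclic.
\end{theorem}

\begin{proof}
Suppose instead that $Q$ is dense. By Lemma~\ref{cpl}, $M$ is aspherical and
$\Gamma$ is a torsion-free discrete subgroup of $G$. The normal subgroup
$N=N_0\ltimes H$ is simply connected and nilpotent, and
$G/N=(0,\infty)\times K$ with $K$ compact. Apply Remark~\ref{facts}(b) to the
preimage $R$ of $(0,\infty)$. As compact connected solvable Lie groups are
Abelian, we may pass to a subgroup of finite index and assume that
$[\Gamma,\Gamma]\subseteq\Sigma=\Gamma\cap N$.

Let $\fg,\fn$ be the Lie algebras of $G,N$, and let $D\in\fg$ generate the
subgroup $\{(q,q^P)\}$. On the quotients of the filtration of $\fg$ by the lower
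central series of $\fn$, the group $G$ acts through $(0,\infty)\times K$. Hence
the eigenvalues of $\Ad\gamma$ have the moduli $q(\gamma)^a$, where $a$ ranges
over the real parts of the eigenvalues of $\ad D$.

By Remark~\ref{facts}(c), $\Ad\Gamma$ preserves a lattice in the span $\fu$ of
$\log\Sigma$. When $1<q(\gamma)<2$, the characteristic polynomials of
$\Ad\gamma$ on $\fu$ have integer coefficients and bounded roots, so that there
are finitely many of them. Since $Q\cap(1,2)$ is infinite, we can choose
$\gamma_0\in\Gamma$ with $1<q(\gamma_0)<2$ such that no $q(\gamma_0)^a$ with
$a\ne0$ as above is the modulus of one of their roots. Then
$\fu\subseteq\fg_0$, for the subalgebra $\fg_0\subseteq\fg$ which is the sum of
the generalized eigenspaces of $\Ad\gamma_0$ with eigenvalues of modulus $1$.

Given $\gamma\in\Gamma$, we have $\gamma\gamma_0\gamma^{-1}=\nu\gamma_0$ with
$\nu\in\Sigma\subseteq\exp\fg_0$. Thus $\Ad(\nu\gamma_0)$ preserves $\fg_0$. It
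has the same eigenvalues there as $\Ad\gamma_0$, since $\nu$ acts trivially on
the quotients of the filtration. Hence $\fg_0\subseteq(\Ad\gamma)\fg_0$, and so
$\Gamma$ lies in the stabilizer $G'$ of $\fg_0$ in $G$.

As $\fg_0+\fn=\fg$, some element of $D+\fn$ lies in $\fg_0$. Its adjoint action
on $\fg/\fg_0$ has eigenvalues with nonzero real parts. Therefore $\fg_0$ is its
own normalizer, and it is the Lie algebra of $G'$. Unipotency of $\Ad N$ gives
$G'\cap N=\exp(\fg_0\cap\fn)$, while $G'/(G'\cap N)$ is an open subgroup of
$(0,\infty)\times K$. Thus $G'$ has finitely many components, and its quotient
by a maximal compact subgroup is diffeomorphic to $\R^{1+p}$, where
$p=\dim(\fg_0\cap\fn)$.

The number $p$ counts the eigenvalues of $\ad D$ on $\fn$ with real part zero.
On the Lie algebra of $N_0$ the eigenvalues are positive, and on the center of
$H$ the eigenvalue is $-1$. Since $\sigma^*\Omega=q^{-1}\Omega$, two generalized
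eigenspaces in $\cE\otimes\C$ are $\Omega$-orthogonal unless the eigenvalues add
up to $-1$. Those with real part zero thus span an isotropic subspace, and
$p\le m$. Now $\Gamma$ acts freely and properly discontinuously on $\R^{1+p}$,
so that $M$ is homotopy equivalent to a manifold of dimension less than $n$.
This contradicts $H_n(M;\Z_2)\ne0$.
\end{proof}

\section{Compact quotients}\label{cq}

Consider a model $X$, a group $\Delta$, and a homomorphism
$\Delta\ni\gamma\mapsto\sigma_\gamma=(q,C)\in S$. Let
$\cK\subseteq\cL\subseteq\cE$ be $\Delta$-invariant subspaces, and let
$c:\Delta\to\cL$ be a cocycle, meaning that
$c_{\gamma\gamma'}=c_\gamma+\sigma_\gamma c_{\gamma'}$.

\begin{lemma}\label{crit}
Suppose that
\begin{enumerate}
\item[(a)] $u\mapsto u(t)$ is an isomorphism $\cL\to V$ for every $t>0$,
\item[(b)] $\Omega$ vanishes on $\cK$, and also on the span of $c(\Delta)$,
\item[(c)] the action $(t,u)\mapsto(qt,\sigma_\gamma u+c_\gamma)$ of $\Delta$ on
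$(0,\infty)\times\cL/\cK$ is free and properly discontinuous, with a compact
quotient,
\item[(d)] the linear maps \eqref{cnj} of $\R\times\cK$, with
$(\sigma,w)=(\sigma_\gamma,c_\gamma)$, preserve a lattice $\Lambda$.
\end{enumerate}
Then $G$ has a subgroup $\Gamma=\Delta\ltimes\Lambda$ acting on $X$ freely and
properly discontinuously, with a compact quotient, and $q(\Gamma)=q(\Delta)$.
\end{lemma}

\begin{proof}
By (b), $\Omega(c_\gamma,\sigma_\gamma c_{\gamma'})
=\Omega(c_\gamma,c_{\gamma\gamma'}-c_\gamma)=0$. Thus
$\gamma\mapsto(\sigma_\gamma,0,c_\gamma)$ is a homomorphism $\Delta\to G$. Its
image normalizes $\R\times\cK$, which is a vector subgroup of $H$. By (a), the
rule $(t,s,u(t))\mapsto(t,u+\cK)$, for $u\in\cL$, defines a $\Delta$-equivariant
principal bundle $X\to(0,\infty)\times\cL/\cK$ with the structure group
$\R\times\cK$. So $X/\Lambda$ is a torus bundle over the same base, and $\Delta$
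acts on it, covering the action in (c). The assertion follows.
\end{proof}

For real $k>0$ we will build $\cL$ from the following solutions:
\[
(Y_+v)(t)=t^{(1-k)/2}v\quad(v\in\Ker A),\qquad
(Y_-v)(t)=t^{(1+k)/2}\sum_{j\ge0}\kappa_jt^{2j}A^jv\quad(v\in V).
\]
Here $\kappa_0=1$ and $2j(2j+k)\kappa_j=\kappa_{j-1}$, which gives
$Y_\pm v\in\cE$. Since $CA=q^2AC$,
\begin{equation}\label{eqv}
\sigma Y_\pm v=q^{(-1\pm k)/2}\,Y_\pm Cv\quad\text{for }\sigma=(q,C)\in S .
\end{equation}
For each $t$, the operator $v\mapsto(Y_\pm v)(t)$ is an invertible polynomial in
$A$. Such polynomials are self-adjoint and commute, so that $\Omega$ vanishes on
the image of $Y_+$ and on that of $Y_-$. Also, solutions valued in mutually
orthogonal subspaces of $V$ are $\Omega$-orthogonal.

\section{Representations with invariant lattices}\label{rl}

Let $F\subseteq\R$ be a number field of degree $d$ with the ring of integers
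$\cO$. Fix a group $U\subseteq F$ of positive units of norm $1$, and integers
$a>b>0$. Let $\Delta=U\ltimes\cO$, with the product
$(\xi,\beta)(\xi',\beta')=(\xi\xi',\beta+\xi^a\beta')$. The $d$ embeddings
$F\to\C$, the first being the inclusion, give functions $\xi_i,\beta_i$ on
$\Delta$, and representations
\[
J_i=\begin{bmatrix}1&0\\ \beta_i&\xi_i^a\end{bmatrix}
\]
of $\Delta$. Since $\det J_i=\xi_i^a$, the dual of $J_i$ is isomorphic to
$\xi_i^{-a}J_i$.

We keep track of representations by formal sums. Let
\[
\cR=\Z[\xi_1^{\pm1},\dots,\xi_d^{\pm1}]/(\xi_1\cdots\xi_d-1),\qquad
\cF=\cR\oplus\cR J_1\oplus\dots\oplus\cR J_d .
\]
The \emph{terms} $\chi$ and $\chi J_i$, for monomials $\chi\in\cR$, form a
$\Z$-basis of $\cF$. We write $E\ge E'$ if $E-E'$ has nonnegative coefficients.
Each $E\ge0$ stands for a complex representation of $\Delta$, the direct sum of
its terms. Duality corresponds to the additive involution with
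$\chi^*=\chi^{-1}$ and $(\chi J_i)^*=\chi^{-1}\xi_i^{-a}J_i$.

Permutations of the indices act on $\cF$. Call $E$ \emph{symmetric} if all of
them fix $E$, and \emph{real} if the one induced by complex conjugation does. A
real $E\ge0$ is a sum of terms with real matrices and of conjugate pairs. It is
thus the complexification of a real representation, unique up to isomorphism,
which we also denote by $E$.

\begin{lemma}\label{lat}
If $E\ge0$ is symmetric, the real representation $E$ preserves a lattice.
\end{lemma}

\begin{proof}
The Galois group of the normal closure of $F$ permutes the indices, and $E$ is a
sum of Galois orbits of terms. Take one term, of dimension $p\in\{1,2\}$. Its
matrix entries lie in the ring of integers $\cO'$ of the field fixed by its
stabilizer. So $\Delta$ acts on the free Abelian group $(\cO')^p$, and
$(\cO')^p\otimes_\Z\C$ is the sum of the terms in the orbit.
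\end{proof}

Define additive operators $h_\pm$ in $\cF$ by
$h_\pm(E)=E+\xi_1^{-b\pm a}E^*$. Then
\begin{equation}\label{hpm}
\begin{gathered}
h_+(\xi_1^aJ_1)=\xi_1^aJ_1+\xi_1^{-a-b}J_1,\\
h_+(\xi_1^{2a})=\xi_1^{2a}+\xi_1^{-a-b},\qquad h_-(1)=1+\xi_1^{-a-b}.
\end{gathered}
\end{equation}
The next lemma is where the inequality $a>b$ is needed.

\begin{lemma}\label{spl}
The symmetric element $\Pi=\prod_{i=1}^d(1+\xi_i+\dots+\xi_i^{2a-1})$ is the sum
of two nonzero real elements $\Pi_\pm\ge0$ of $\cR$ such that
$h_\pm(\Pi_\pm E)=\Pi_\pm(E+E^*)$ for all $E\in\cF$.
\end{lemma}

\begin{proof}
Let $\Pi'$ be the product of the factors with $i\ge2$. As $\xi_1\cdots\xi_d=1$,
we have $(\Pi')^*=\xi_1^{2a-1}\Pi'$. Set
\[
\Pi_+=(\xi_1^{a-b}+\dots+\xi_1^{2a-1})\Pi',\qquad
\Pi_-=(1+\dots+\xi_1^{a-b-1})\Pi'.
\]
Duality multiplies $\xi_1^i+\dots+\xi_1^j$ by $\xi_1^{-i-j}$. Hence
$\xi_1^{-b\pm a}\Pi_\pm^*=\Pi_\pm$, as required.
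\end{proof}

\section{Proofs of Theorems A, B and C}\label{pt}

\begin{proof}[Proof of Theorem~{\rm\ref{A}}]
Suppose that the leaves are not the fibres of a bundle projection $M\to S^1$. By
$(*)$, $g$ is locally homogeneous. Theorem~\ref{rat} gives (i), while
Lemma~\ref{dich} and Theorem~\ref{def} show that $A$ is not definite. Two blocks
of size $p$ and opposite signs contain a null subspace of dimension $p$. If
$p=1$, there is a further block of size at least $2$, since $A\ne0$. In either
case $V$ has index at least $2$, and $g$ at least $3$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{B}}]
Write $k=a/b$ with \emph{even} integers $a>b>0$. Let $U$ consist of the positive
$b$th roots of the elements of $Q$. Take for $F$ a real quadratic extension of
the number field $\Q(U)$, so that all elements of $U$ are units of norm $1$. We
use the notation of Section~\ref{rl} and set $q=\xi_1^b$. Then $q(\Delta)=Q$ and
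$q^k=\xi_1^a$, while $q^{(1\pm k)/2}$ are monomials. With
$\rho=\operatorname{rank}Q$, choose a homomorphism $\lambda:Q\to\R^{\rho-1}$
such that $(\log,\lambda)$ embeds $Q$ as a lattice in $\R^\rho$.

\smallskip\emph{Step 1: the representations.} Write $F\otimes\R=\R\times F'$ as
a product of algebras, the first factor corresponding to the inclusion. Let
$\Delta$ act on $B_0=\R^{\rho-1}\oplus F'\oplus F'$ by
\[
(y,w_1,w_2)\mapsto(y,\ \xi^aw_1,\ \xi^a\beta w_1+\xi^{2a}w_2).
\]
The last summand is a submodule $B_0'$. As elements of $\cF$,
\[
B_0=\rho-1+\sum_{i\ge2}\xi_i^aJ_i,\qquad B_0'=\sum_{i\ge2}\xi_i^{2a}.
\]
Expanding $(\beta+\xi^a\beta')^2/2$ we see that
$c^0=(\lambda(q),\beta,\beta^2/2)$ is a cocycle $\Delta\to B_0$. Let $\Delta$
act on $V^\circ$ by $q^P$, with $P$ associated with $A^\circ$ as in
Section~\ref{pr}.

Choose a symmetric $E\ge0$ in $\cF$ so large that
\[
B_+=\Pi_+E-\xi_1^aJ_1+\xi_1^{2a}\ \ge\ B_0,\qquad
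B_-=\Pi_-E-1\ \ge\ q^{-(1+k)/2}V^\circ .
\]
This is possible since each $\Pi_\pm$ contains a monomial, and every element of
$\cF$ is dominated by a nonnegative symmetric one. All the elements just
displayed are real.

\smallskip\emph{Step 2: the model.} Let $V_\pm$ be the direct sum of the real
representation $q^{(1\mp k)/2}B_\pm$ and its dual, with the invariant inner
product $\langle(v,\phi),(v',\phi')\rangle=\phi(v')+\phi'(v)$. Let $T$ be a
plane with a null basis $e,e'$ such that $\langle e,e'\rangle=1$, and let
$\Delta$ multiply $e$ by $q^{(1+k)/2}$ and $e'$ by $q^{-(1+k)/2}$. We obtain an
action of $\Delta$ by isometries $C$ on the orthogonal sum
\[
V=T\oplus V_+\oplus V_- .
\]
The space $V_-$ contains $V^\circ\oplus(V^\circ)^*$, and hence an invariant
isometric copy of $V^\circ$, the graph of $v\mapsto\langle v,\cdot\rangle/2$.
Let $A$ be $A^\circ$ on this copy and $0$ on its orthogonal complement in $V$.
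Then $CAC^{-1}=q^2A$. The data $V,A,k$ define a rank-one model $X$, and $(q,C)$
is a homomorphism $\Delta\to S$.

\smallskip\emph{Step 3: conditions {\rm(a)--(c)} of Lemma~\ref{crit}.} By
\eqref{eqv}, the representation $Y_\pm V_\pm$ is $h_\pm(B_\pm)$, while $\Delta$
multiplies $Y_+e$ by $\xi_1^a$ and $Y_-e'$ by $\xi_1^{-a-b}$. As $B_+\ge B_0$,
we may identify $Y_+V_+$ with $B_0\oplus B_1$, where $B_1=h_+(B_+)-B_0$. Set
\begin{align*}
\cL&=\R Y_+e\oplus\R Y_-e'\oplus B_0\oplus B_1\oplus Y_-V_-,\\
\cK&=\R Y_-e'\oplus B_0'\oplus B_1\oplus Y_-V_-,\qquad
c=\beta_1Y_+e+c^0 .
\end{align*}
Then $c$ is a cocycle valued in the image of $Y_+$. Conditions (a) and (b)
follow from the lines after \eqref{eqv}. We have
$\cL/\cK=\R^{\rho-1}\times(F\otimes\R)$, and the action in (c) is
\[
(t,y,w)\mapsto(qt,\ y+\lambda(q),\ \xi^aw+\beta).
\]
Since $\cO$ is a lattice in $F\otimes\R$, our choice of $\lambda$ gives (c).

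\smallskip\emph{Step 4: condition {\rm(d)}.} The values of $c$ are
$\Omega$-orthogonal to all summands of $\cK$ but the first, and
$\Omega(Y_+e,Y_-e')=-k$. So \eqref{cnj} acts on the pairs $(2kz,\,yY_-e')$ by
\[
(y,z)\mapsto\xi_1^{-a-b}\,(y,\ \beta_1y+\xi_1^az),
\]
which is the representation $\xi_1^{-a-b}J_1$. On the other summands it acts as
$\sigma$ does. By \eqref{hpm} and Lemma~\ref{spl}, the representation
$\R\times\cK$ is therefore
\begin{equation}\label{key}
\begin{split}
&\xi_1^{-a-b}J_1+h_+(B_+)+h_-(B_-)-B_0+B_0'\\
&\qquad=\Pi(E+E^*)-\xi_1^aJ_1+\xi_1^{2a}-1-B_0+B_0'\\
&\qquad=\Pi(E+E^*)-\rho-\sum_{i=1}^d(\xi_i^aJ_i-\xi_i^{2a}).
\end{split}
\end{equation}
The first expression is nonnegative and the last is symmetric.
Lemma~\ref{lat} now gives (d).

\smallskip
Lemma~\ref{crit} produces a compact quotient $X/\Gamma$, with
$\Gamma=(U\ltimes\cO)\ltimes\Lambda$ polycyclic and $q(\Gamma)=Q$. The claim
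about dense leaves follows from Lemma~\ref{dich}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{C}}]
Necessity follows from Lemma~\ref{dich} and Theorems~\ref{rat} and~\ref{unit},
and sufficiency from Theorem~\ref{B}.
\end{proof}

\section{Further consequences}\label{fc}

The manifolds constructed in Section~\ref{pt} have even dimensions. A different
use of Lemma~\ref{crit} shows that the exceptional case of Theorem~\ref{A} is
absent in only finitely many dimensions.

\begin{theorem}\label{dim}
In every sufficiently large dimension there is a compact rank-one ECS manifold
in which all leaves of $\cD^\perp$ are dense.
\end{theorem}

\begin{proof}
Let $k=3$, let $F$ be a totally real cubic field, and let $U\cong\Z^2$ be its
group of totally positive units. We apply Lemma~\ref{crit} to $U$, with
$q=\xi_1$, viewing nonnegative elements of $\cR$ as representations of $U$. The
self-dual ones carry invariant inner products.

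Let $T=q+q^{-1}$, with a null basis $e,e'$ of eigenvectors for $q,q^{-1}$ such
that $\langle e,e'\rangle=1$, and set $Ae'=e$, $Ae=0$. One checks directly that
\[
u_0=t^{-1}e'-te/2,\qquad u_1=t^2e'+t^4e/10
\]
solve $\ddot u=2t^{-2}u+Au$, are linearly independent at each $t$, and satisfy
$\Omega(u_0,u_1)=0$, $\sigma u_0=u_0$, $\sigma u_1=q^{-3}u_1$.

Put $\varphi(x)=x-1+x^{-1}$ and
$\Theta=\varphi(\xi_1)\varphi(\xi_2)\varphi(\xi_3)$. We have
\[
\varphi(q)=(1+q^{-3})T-q^{-2}(q^2+1+q^{-2}),\qquad
-\varphi(q)=(1+q^{-3})-q-q^{-2}T,
\]
and $\varphi(\xi_2)\varphi(\xi_3)$ is a difference of nonzero self-dual
nonnegative elements. For each $i\in\{1,2,3\}$ we may thus write
\[
i\Theta=(1+q^{-3})E_0+qE_++q^{-2}E_-
\]
with $E_0,E_\pm\in\cR$ self-dual, $E_0\ge0$ and $E_0\ne0$. Choose a symmetric
self-dual $E\ge0$ in $\cR$ so large that
\[
V_+=(\xi_2/\xi_3+\xi_3/\xi_2)E+E_+\ge0,\qquad V_-=E-T+E_-\ge0 .
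\]
Let $V$ be the orthogonal sum $T\oplus(T\otimes E_0)\oplus V_+\oplus V_-$. Extend
$A$ by $A\otimes\mathrm{Id}$ on $T\otimes E_0$ and by $0$ on $V_\pm$, so that
$\operatorname{rank}A\ge2$. Set
\[
\cK=\R u_1\oplus[\operatorname{span}(u_0,u_1)\otimes E_0]\oplus Y_+V_+\oplus
Y_-V_-,\quad\cL=\R u_0\oplus\cK,\quad c=(\log\xi_2)u_0 .
\]
Then (a) holds, $\Omega$ vanishes on all of $\cL$, and (c) is Dirichlet's unit
theorem. By \eqref{eqv}, the representation $\R\times\cK$ is
\[
q^{-1}+q^{-3}+(1+q^{-3})E_0+qV_++q^{-2}V_-
=(\xi_1^{-2}+\xi_2^{-2}+\xi_3^{-2})E+i\Theta .
\]
This is symmetric, and Lemma~\ref{lat} gives (d). The resulting compact quotient
has $Q\cong\Z^2$, and hence dense leaves. Its dimension is $2+3\dim E+i$. Since
$E$ may be replaced by $E+1$, all large dimensions occur.
\end{proof}

\begin{remark}
Lemmas~\ref{ext}--\ref{dich} and Sections~\ref{vi}--\ref{dw} do not use the
inequality $\operatorname{rank}A\ge2$. They apply as well to compact rank-two
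ECS manifolds locally isometric to \eqref{met}. The locally homogeneous examples
of \cite{dt-cl} have $k=n$, which is the case $j=0$, $l=1$ of Theorem~\ref{rat}.
\end{remark}

We have not determined the least dimension or the least index in which dense
leaves occur; by Theorem~\ref{A} they are at least $6$ and $3$. Nor do we know
whether Theorem~\ref{unit} holds for arbitrary fundamental groups.

\end{document}
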